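\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\const}{\mathrm{const}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\moduli}{\mathcal{M}}
\newcommand{\widim}{\mathrm{Widim}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Ck}{\mathcal{C}}

\begin{document}

\title[Small eigenvalues, ASD connections, and mean dimension]
{Small eigenvalues, ASD connections, and mean dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
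We give short proofs of the theorems of Matsuo and Tsukamoto on the (local) mean
dimension of the moduli space of ASD connections of bounded curvature over
$S^3\times\R$. The upper bounds come from counting the small eigenvalues of the
linearized equation. They need no instanton approximation, no gluing of instantons
and no irreducibility, and they also give Tsukamoto's later bound on the global mean
dimension. The lower bound comes from deformations over closed manifolds and a
Liouville-type argument.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By the work of Atiyah--Hitchin--Singer \cite{AHS}, each unit of instanton number
contributes eight parameters to a moduli space of $SU(2)$ anti-self-dual (ASD)
connections. If infinite energy is allowed, the moduli space becomes infinite
dimensional, and it is natural to count parameters per unit volume. Gromov's mean
dimension \cite{Gromov} gives a meaning to such a count. Matsuo and Tsukamoto
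\cite{MT} carried it out over the cylinder. The purpose of this paper is to prove
their two main theorems in a simpler way.

Let $X=S^3\times\R$ be the product of a round sphere (of any fixed radius) and the
line, and let $t$ be the coordinate of $\R$. For an interval $I$ we write
$X_I=S^3\times I$ and denote its length by $|I|$. Let $E=X\times SU(2)$, and give
$su(2)$ the norm $|\xi|^2=-\mathrm{tr}(\xi^2)$. For $d\geq0$, let $\moduli_d$ be the
space of gauge equivalence classes of ASD connections $A$ on $E$ with
$\norm{F_A}_{L^\infty}\leq d$. Convergence in $\moduli_d$ means
$\Ck^\infty$-convergence of suitable representatives over compact sets. Uhlenbeck's
theorem \cite{Uhlenbeck,Wehrheim} says that every sequence in $\moduli_d$ has a
convergent subsequence. Translations in $t$ define a continuous $\R$-action on
$\moduli_d$. The first theorem concerns its mean dimension (the definitions are
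recalled in Section \ref{sec:mdim}).

\begin{theorem}[{\cite[Theorem 1.1]{MT}}]\label{thm:global}
The mean dimension $\dim(\moduli_d:\R)$ is finite for every $d\geq 0$, and it tends to
$+\infty$ as $d\to+\infty$.
\end{theorem}

The energy over an interval and the energy density of $[A]\in\moduli_d$ are
\[
 \En(A,I)=\frac1{8\pi^2}\int_{X_I}|F_A|^2d\vol,\qquad
 \rho(A)=\lim_{T\to\infty}\frac1T\sup_{s\in\R}\En(A,[s,s+T]).
\]
The limit exists by subadditivity. An ASD connection $A$ is \emph{periodic} if
$(E,A)$ is isomorphic to the pull-back of a bundle with connection
$(\underline E,\underline A)$ over $S^3\times(\R/T\Z)$ for some $T>0$. In that case
$\rho(A)=c_2(\underline E)/T$. Let $\rho(d)$ be the supremum of $\rho(A)$ over
$\moduli_d$. Let $\rho_{peri}(d)$ be its supremum over periodic ASD connections with
$\norm{F_A}_{L^\infty}<d$, where $\rho_{peri}(0)=0$. The second theorem concerns the
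local mean dimension.

\begin{theorem}[{\cite[Theorem 1.2]{MT}}]\label{thm:local}
Every $[A]\in\moduli_d$ satisfies
\[ \dim_{[A]}(\moduli_d:\R)\leq8\rho(A), \]
and equality holds if $A$ is periodic and $\norm{F_A}_{L^\infty}<d$. Consequently
\[ 8\rho_{peri}(d)\leq\dim_{loc}(\moduli_d:\R)\leq8\rho(d). \]
\end{theorem}

In \cite{MT} the upper bounds are proved by a Runge-type approximation. A connection
is cut off, instantons are glued in to reduce the error, and the ASD equation is
solved again. Tsukamoto \cite{T-YM} later proved the sharper global bound
$\dim(\moduli_d:\R)\leq8\rho(d)$. He combined this approximation with metric mean
dimension and with a deformation theory in weighted norms, which treats separately the
regions where a connection is nearly reducible. Matsuo and Tsukamoto \cite{MT2}
extended the equality in Theorem \ref{thm:local} from periodic to non-degenerate
connections.

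Our proof of the upper bounds solves no nonlinear equation. It only compares
connections which already lie in $\moduli_d$. There are two new points. First, the
Coulomb condition is imposed only approximately, by minimizing a quadratic functional,
and this works equally well near reducible connections. Second, near-reducibility
produces at most three small eigenvalues on each long block of the cylinder, which is
negligible on average. A single estimate (Theorem \ref{thm:upper}) then gives both
upper bounds above, and also the bound of \cite{T-YM} (Remark \ref{rem:sharp}).

Several ideas are borrowed. The use of metric mean dimension in this problem, starting
from a decomposition of the moduli space into small pieces, is due to Tsukamoto
\cite{T-YM,T-Brody}. Refining a covering repeatedly while the window shrinks is the
method of Collet--Eckmann \cite{CE1,CE2} for attractors in unbounded domains; see
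Mielke--Zelik \cite{MZ} for entropy estimates for elliptic equations in cylinders. The
index theorem is applied to a finite piece of the cylinder in \cite{MT2}, there for a
lower bound. Our lower bound keeps the plan of \cite{MT,T-deform}, which is to deform a
periodic solution and apply Gromov's lemma on the width of balls. The Weitzenb\"ock
argument in Lemma \ref{lem:irred} and the convexity argument in Lemma \ref{lem:sep} are
adapted from \cite[Section 6]{MT}. The simplification in this part is that we deform
only over closed manifolds, and that one limiting argument replaces the Coulomb gauge
theory over $X$ of \cite[Section 9]{MT}.

We use no result of \cite{MT,MT2,T-YM}. Apart from Uhlenbeck's theorem and standard
Sobolev and elliptic estimates, we quote three general facts about metric spaces
(Lemmas \ref{lem:ball}, \ref{lem:LW} and \ref{lem:KT}), the index and Weitzenb\"ock
formulas, and Taubes' existence theorem. As in \cite{MT}, the last one is needed only
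for the limit $d\to+\infty$.

\medskip
\textbf{Organization of the paper:}
Section \ref{sec:mdim} recalls (local) mean dimension, and Section \ref{sec:outline}
sketches the arguments. Sections \ref{sec:linear} and \ref{sec:cover} prepare the upper
bounds, which are proved in Section \ref{sec:upper}. Section \ref{sec:prelower}
prepares the lower bound, which is proved in Section \ref{sec:lower}.

\section{Mean dimension and local mean dimension}\label{sec:mdim}

\subsection{Review of mean dimension}
Let $(M,\dist)$ be a compact metric space. A continuous map from $M$ is an
\emph{$\varepsilon$-embedding} if its fibers have diameter $\leq\varepsilon$. The least
dimension of a polyhedron receiving an $\varepsilon$-embedding from $M$ is denoted by
$\widim_\varepsilon(M,\dist)$. The least number of sets of diameter $<\varepsilon$
covering $M$ is denoted by $\#(M,\dist,\varepsilon)$. If $\R$ acts continuously on $M$,
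we put $\dist_\Omega(x,y)=\sup_{s\in\Omega}\dist(x.s,y.s)$ for $\Omega\subset\R$, and
\[
 \dim(M:\R)=\lim_{\varepsilon\to0}\lim_{T\to\infty}
 \frac1T\widim_\varepsilon(M,\dist_{[0,T]}).
\]

\begin{lemma}[{Gromov \cite[p.~333]{Gromov}; see \cite[Appendix]{T-deform}}]
\label{lem:ball}
The closed $r$-ball $B_r(V)$ of a finite dimensional normed space $V$ has
$\widim_\varepsilon(B_r(V),\norm{\cdot})=\dim V$ for $0<\varepsilon<r$.
\end{lemma}

\begin{lemma}[{Lindenstrauss--Weiss \cite[Theorem 4.2]{LW}}]\label{lem:LW}
\[
 \dim(M:\R)\leq\liminf_{\varepsilon\to0}\ \inf_{T=1,2,\dots}
 \frac{\log\#(M,\dist_{[0,T]},\varepsilon)}{T\,|\log\varepsilon|}.
\]
\end{lemma}

This is the inequality between mean dimension and metric mean dimension, applied to the
time-one map and the distance $\dist_{[0,1]}$. The usual limit in $T$ equals the infimum
by subadditivity.

\begin{lemma}[Kolmogorov--Tikhomirov \cite{KT}]\label{lem:KT}
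For $k\geq1$ there is $C_k$ such that, for $0<\delta<1$, the unit ball of
$\Ck^k([0,1]^4)$ is covered by at most $\exp(C_k\delta^{-4/k})$ sets of
$\Ck^0$-diameter $\leq\delta$.
\end{lemma}

\subsection{Local mean dimension}
The following definitions are from \cite{MT}. For a closed set $Y\subset M$ put
\[
 \dim(Y\subset M:\R)=\lim_{\varepsilon\to0}\lim_{T\to\infty}
 \frac1T\sup_{s\in\R}\widim_\varepsilon(Y,\dist_{[s,s+T]}).
\]
This is monotone in $Y$, and it equals $\dim(Y:\R)$ if $Y$ is invariant. Writing
$B_r(p)_\R=\{x\in M\mid\dist_\R(x,p)\leq r\}$, put
\[
 \dim_p(M:\R)=\lim_{r\to0}\dim(B_r(p)_\R\subset M:\R),\qquad
 \dim_{loc}(M:\R)=\sup_{p\in M}\dim_p(M:\R).
\]
Thus $\dim_{loc}(M:\R)\leq\dim(M:\R)$. Any two distances compatible with the topology
are uniformly equivalent, so they give the same (local) mean dimensions.

\subsection{A distance on $\moduli_d$}
Gauge transformations act by $g(A)=A-(d_Ag)g^{-1}$. In terms of connection matrices
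this reads
\begin{equation}\label{eq:dg}
 dg=gA-g(A)g.
\end{equation}
We use the distance
\begin{equation}\label{eq:dist}
 \dist([A],[B])=\inf_g\,\sup_X\,\min\bigl(e^{-|t|},\,|g(A)-B|\bigr).
\end{equation}
Symmetry and the triangle inequality follow from $|g(A)-g(B)|=|A-B|$. Suppose
$\dist([A],[B])=0$. Then $g_n(A)\to B$ locally uniformly for some $g_n$. By
\eqref{eq:dg} and the Arzel\`a--Ascoli theorem, a subsequence of $g_n$ converges to a
weak solution of $dg=gA-Bg$. Such a solution is smooth, so $[A]=[B]$. Finally,
convergence in $\moduli_d$ implies convergence for $\dist$, and the converse follows by
compactness.

\section{Outline of the proofs of the main theorems}\label{sec:outline}

For the upper bounds we count how many small balls are needed to cover $\moduli_d$
over a long interval $I$. Suppose that $A$ and $A+a$ are ASD and that $a$ has size
$r\ll1$ over $X_I$. Let $R$ be large. Up to a quadratic error, a gauge transformation
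changes $a$ into a form $b$ of size $r$ such that $d_A^*b$ and $d_A^+b$ have size $r/R$.
Away from the ends of $I$, such a form is determined to within $O(r/R)$ by its component
in the low eigenspaces of the linearized equation. The index theorem shows that these
have total dimension $n\approx8\En(A,I)$. Hence a ball of radius $r$ is covered by about
$R^n$ balls of radius $O(r/R)$ over a slightly shorter interval. We iterate this step
and apply Lemma \ref{lem:LW}.

For the lower bound let $A$ be non-flat of period $T$. Over $S^3\times(\R/nT\Z)$ the
linearized equation has at least $8nT\rho(A)$ independent solutions. Those of size
$\leq r$ can be corrected to ASD connections, with $r$ independent of $n$. By Lemma
\ref{lem:ball} it remains to see that well separated solutions stay separated modulo
gauge. If they did not, rescaling as $r\to0$ would produce a bounded harmonic section of
$\ad E$ which is not parallel. There is no such section over a cylinder.

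\section{The linearized equation}\label{sec:linear}

In Sections \ref{sec:linear}--\ref{sec:upper}, ``$\const$'' denotes positive constants
depending only on $d$ and the radius of $S^3$, and $x\lesssim y$ means
$x\leq\const\cdot y$. A \emph{window} is an interval $I=[\alpha,\beta]$ with integers
$\alpha<\beta$. We write $I_p=[\alpha+p,\beta-p]$.

\subsection{Standard formulas and estimates}
Set
\[ D_A=(d_A^*,\sqrt2\,d_A^+):\Omega^1(\ad E)\to\Omega^0(\ad E)\oplus\Omega^+(\ad E). \]
The manifold $S^3\times S^1$ has $1-b_1+b^+=0$. So for any connection $A'$ on an
$SU(2)$-bundle $E'$ over it, the index formula \cite{AHS}, \cite[Section 4.2]{DK} is
\begin{equation}\label{eq:index}
 \mathrm{ind}\,D_{A'}=8c_2(E')
 =\frac1{\pi^2}\int\bigl(|F_{A'}^-|^2-|F_{A'}^+|^2\bigr)d\vol.
\end{equation}
Our metrics are conformally flat with constant scalar curvature $S>0$. So the
Weitzenb\"ock formula \cite[Chapter 6]{FU} for self-dual forms $\phi$ is
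\begin{equation}\label{eq:W}
 2d_A^+d_A^*\phi=(\nabla_A^*\nabla_A+S/3)\phi+F_A^+\cdot\phi,
\end{equation}
where the dot is a universal bilinear map. The analogous formula holds for
anti-self-dual forms.

\begin{lemma}\label{lem:gauge}
For $[A]\in\moduli_d$ and $j\in\Z$ there is a gauge transformation $g_j$ such that the
connection matrix $g_j(A)$ has $\Ck^{12}$-norm $\leq\const$ over $X_{[j-1,j+2]}$.
\end{lemma}
\begin{proof}
By translation we may take $j=0$. A sequence in $\moduli_d$ along which the best bound
diverges would have no convergent subsequence.
\end{proof}

For a matrix-valued tensor $\xi$ put
$\norm{\xi}_{k,I,A}^2=\sum_{i\leq k}\int_{X_I}|\nabla_A^i\xi|^2d\vol$. We omit the last
subscript when the connection is $A$. For $[A]\in\moduli_d$, any window $I$, and
$\ad E$-valued $1$-forms $b$ and $0$-forms $u$, we have
\begin{gather}
 \norm{\xi}_{L^\infty(X_I)}\lesssim\norm{\xi}_{3,I},\qquad
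 \norm{\xi\otimes\eta}_{k,I}\lesssim\norm{\xi}_{3,I}\norm{\eta}_{k,I}
 \quad(0\leq k\leq3),\label{eq:sob}\\
 \norm{b}_{3,I_1}\lesssim\norm{b}_{0,I}+\norm{D_Ab}_{2,I},\label{eq:ell1}\\
 \norm{u}_{4,I_1}\lesssim\norm{u}_{0,I}+\norm{(d_A^*d_A+\mu)u}_{2,I}
 \quad(0\leq\mu\leq1).\label{eq:ell0}
\end{gather}
To see this, apply the Sobolev inequalities and the interior elliptic estimates to each
$X_{[j,j+1]}$ in the gauge of Lemma \ref{lem:gauge}, and sum the squares over $j$. In
particular the constants do not depend on $|I|$.

We note two consequences of \eqref{eq:sob}. If $\norm{B-A}_{3,I}\leq1$, then
$\norm{\nabla_B\xi}_{k-1,I}\lesssim\norm{\xi}_{k,I}$ for $1\leq k\leq3$, and so
\begin{equation}\label{eq:change}
 \norm{\xi}_{3,I,B}\lesssim\norm{\xi}_{3,I,A}.
\end{equation}
If $\norm{a}_{3,I}\leq s$ and $\norm{u}_{4,I}\leq s$ with $s\leq1$, then the power
series expansion of $e^u(A+a)=A+e^uae^{-u}-(d_Ae^u)e^{-u}$ gives
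\begin{equation}\label{eq:exp}
 \norm{e^u(A+a)-(A+a-d_Au)}_{3,I}\lesssim s^2.
\end{equation}

\subsection{Counting small eigenvalues}
The next lemma holds for every connection. It is our substitute for irreducibility.

\begin{lemma}\label{lem:three}
For each integer $L\geq1$ there is $\lambda_L>0$ with the following property. For any
connection $A$ and any window $J$ with $|J|\leq L$, we have
$\norm{d_Au}_{0,J}\geq\lambda_L\norm{u}_{0,J}$ for all $u$ in a subspace of codimension
three of the sections of $\ad E$ over $X_J$.
\end{lemma}
\begin{proof}
Let $u_1,\dots,u_4$ be the first four orthonormal Neumann eigensections of $d_A^*d_A$
over $X_J$, and let $\lambda^2$ $(\lambda\geq0)$ be the fourth eigenvalue. It suffices
to bound $\lambda$ from below. The Gram matrix $G(x)=(\langle u_i(x),u_j(x)\rangle)$ has
mean value $v^{-1}\mathrm{Id}$, where $v=\vol(X_J)$. It is singular at every point,
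because $\ad E$ has rank three. Hence $|G(x)-v^{-1}\mathrm{Id}|\geq v^{-1}$ everywhere.
On the other hand $\norm{dG_{ij}}_{L^1}\leq2\lambda$ by the Cauchy--Schwarz inequality.
The $L^1$-Poincar\'e inequality for functions on $X_J$ gives
\[
 1\leq\int_{X_J}|G-v^{-1}\mathrm{Id}|\,d\vol
 \leq C_L\sum_{i,j}\norm{dG_{ij}}_{L^1}\leq32C_L\lambda,
\]
with $C_L$ independent of $A$ and $J$.
\end{proof}

\begin{proposition}\label{prop:low}
For each integer $L\geq1$ there is $\kappa=\kappa(L)>0$ with the following property.
For any $[A]\in\moduli_d$ and any window $I$ there are an integer
\begin{equation}\label{eq:n}
 n\leq 8\En(A,I)+3|I|/L+\const
\end{equation}
and a linear map $P$ into Euclidean $\R^n$, defined on the forms $b\in\Omega^1(\ad E)$
supported in $X_I$, such that
\[
 |Pb|\leq\norm{b}_{0,I}\leq|Pb|+\kappa^{-1}\norm{D_Ab}_{0,I}.
\]
\end{proposition}
\begin{proof}
Let $I=[\alpha,\beta]$. Over the collars $X_{[\alpha-1,\alpha]}$ and
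$X_{[\beta,\beta+1]}$ take the gauges of Lemma \ref{lem:gauge}. Multiply the connection
matrices there by fixed cut-off functions, equal to $1$ near $X_I$ and to $0$ near the
outer ends. Identify the outer ends using these gauges. We obtain a connection $A'$ on a
bundle over $Z=S^3\times(\R/(|I|+2)\Z)$. Here $Z=X_I\cup N$ with
$N\cong S^3\times[0,2]$. We have $A'=A$ over $X_I$, and the connection matrix of $A'$
has $\Ck^1$-norm $\leq\const$ over $N$. Put $D=D_{A'}$. By \eqref{eq:index},
\begin{equation}\label{eq:indD}
 \mathrm{ind}\,D\leq8\En(A,I)+\const.
\end{equation}

For $\xi=(u,\phi)$ we have $D^*\xi=d_{A'}u+\sqrt2\,d_{A'}^*\phi$. The form $F_{A'}^+$ is
bounded by $\const$ and supported in $N$. So \eqref{eq:W} and
$d_{A'}^+d_{A'}u=[F_{A'}^+,u]$ give
\begin{equation}\label{eq:Dstar}
 \norm{D^*\xi}_{L^2(Z)}^2\geq\norm{\nabla_{A'}\xi}_{L^2(Z)}^2
 +\frac S3\norm{\phi}_{L^2(Z)}^2-c_1\norm{\xi}_{L^2(N)}^2
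\end{equation}
with $c_1=\const$. We now impose linear conditions on $\xi$. Divide $I$ into at most
$|I|/L+1$ windows of length $\leq L$, and impose on $u$ the three conditions of Lemma
\ref{lem:three} over each of them. Then
$\norm{d_Au}_{0,I}\geq\lambda_L\norm{u}_{0,I}$. Over $N$, the connection $\nabla_{A'}$
differs from the product connection $\nabla$ by a bounded term, and the Neumann
eigenvalues of $\nabla^*\nabla$ tend to infinity. So at most $\const$ further conditions
ensure $\norm{\nabla_{A'}\xi}_{L^2(N)}^2\geq(c_1+1)\norm{\xi}_{L^2(N)}^2$. Under all
these conditions, \eqref{eq:Dstar} gives
\[
 \norm{D^*\xi}_{L^2(Z)}\geq\kappa\norm{\xi}_{L^2(Z)},\qquad
 \kappa:=\min\bigl(\lambda_L,\sqrt{S/3},1\bigr).
\]
Hence $DD^*$ has at most $3|I|/L+\const$ eigenvalues in $[0,\kappa^2)$, counted with
multiplicity.

The nonzero eigenvalues of $D^*D$ and $DD^*$ coincide, and the dimensions of their
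kernels differ by $\mathrm{ind}\,D$. By \eqref{eq:indD}, the number $n$ of eigenvalues
of $D^*D$ in $[0,\kappa^2)$ satisfies \eqref{eq:n}. Let $P$ be the orthogonal projection
to the sum of the corresponding eigenspaces. Then
$\norm{b-Pb}_{L^2(Z)}\leq\kappa^{-1}\norm{Db}_{L^2(Z)}$, and $Db=D_Ab$ if $b$ is
supported in $X_I$.
\end{proof}

\section{Covering constructions}\label{sec:cover}

For $[A]\in\moduli_d$, a window $I$ and $r>0$, define the \emph{$(I,r)$-ball} with
center $[A]$ by
\[
 \U(A,I,r)=\{[B]\in\moduli_d\mid\norm{g(B)-A}_{3,I,A}\leq r
 \text{ for some gauge transformation }g\}.
\]
It depends only on the gauge equivalence class of $A$. It is enough to give $g$ over
$X_I$, because every smooth map $X_I\to SU(2)$ extends smoothly to $X$.

\subsection{A first covering}

\begin{lemma}\label{lem:first}
Let $I$ be a window and $0<r<1$. Any subset $Y\subset\moduli_d$ is covered by at most
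$\exp(\const\cdot r^{-1/2}|I|^{5/4})$ $(I,r)$-balls with centers in $Y$.
\end{lemma}
\begin{proof}
For each point of $Y$ fix a representative $A$ and gauge transformations $g_j^A$ as in
Lemma \ref{lem:gauge}. Put $A_j=g_j^A(A)$ and $h_j^A=g_{j+1}^A(g_j^A)^{-1}$. By
\eqref{eq:dg} we have $dh_j^A=h_j^AA_j-A_{j+1}h_j^A$. So the pair $(A_j,h_j^A)$ has
$\Ck^{12}$-norm $\leq\const$ over $X_{[j,j+1]}$. Let $\delta>0$ be small. Apply Lemma
\ref{lem:KT} with $k=8$, in finitely many charts, to the derivatives of order $\leq4$ of
these pairs. This divides $Y$ into at most $\exp(\const\cdot|I|\delta^{-1/2})$ classes
such that, for $A$ and $B$ in the same class,
\[
 \norm{A_j-B_j}_{\Ck^4}+\norm{h_j^A-h_j^B}_{\Ck^4}\leq\delta
 \quad\text{over each }X_{[j,j+1]}\subset X_I.
\]
For such $A$ and $B$ write $(h_j^A)^{-1}h_j^B=e^{v_j}$ with
$\norm{v_j}_{\Ck^4}\lesssim\delta$. Fix a smooth function $\psi$ on $[0,1]$ equal to $0$
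near $0$ and to $1$ near $1$, and put
\[ g=(g_j^A)^{-1}e^{\psi(t-j)v_j}g_j^B\quad\text{over }X_{[j,j+1]}. \]
Near $t=j$ this equals $(g_j^A)^{-1}g_j^B$ on both sides, so $g$ is smooth over $X_I$.
In the gauge $g_j^A$, the form $g(B)-A$ becomes $e^{\psi(t-j)v_j}(B_j)-A_j$, which has
$\Ck^3$-norm $\lesssim\delta$. Therefore $\norm{g(B)-A}_{3,I}\lesssim\delta|I|^{1/2}$.
Take $\delta$ to be a small constant times $r|I|^{-1/2}$. Then each class lies in the
$(I,r)$-ball around any of its members.
\end{proof}

\subsection{Refining a covering}
The following is the main step.

\begin{proposition}\label{prop:refine}
For each integer $L\geq1$ there is $K=K(d,L)\geq5$ with the following property. Let
$R>K$ be an integer, $0<r\leq R^{-3}$, $I$ a window with $|I|>2R$, and
$[A]\in\moduli_d$. Let $n$ be the integer of Proposition \ref{prop:low}. Then any subset
$Y\subset\U(A,I,r)$ is covered by at most $(3R)^n$ $(I_R,Kr/R)$-balls with centers
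in $Y$.
\end{proposition}
\begin{proof}
\emph{Step 1: an approximate Coulomb gauge.}
Represent each point of $Y$ by a connection $A+a$ with $\norm{a}_{3,I}\leq r$. Let $u$
minimize the coercive quadratic functional
\[ \norm{a-d_Au}_{0,I}^2+R^{-2}\norm{u}_{0,I}^2 \]
among $L^2_1$-sections of $\ad E$ over $X_I$, and put $b=a-d_Au$. Comparison with $u=0$
and the Euler--Lagrange equation give
\begin{equation}\label{eq:min}
 \norm{b}_{0,I}\leq r,\qquad\norm{u}_{0,I}\leq Rr,\qquad d_A^*b=R^{-2}u.
\end{equation}
The last equation says $(d_A^*d_A+R^{-2})u=d_A^*a$. So $u$ is smooth in the interior of
$X_I$, and $\norm{u}_{4,I_1}\lesssim Rr$ by \eqref{eq:ell0}. Both $A$ and $A+a$ are ASD,
so $d_A^+b=d_A^+a=-(a\wedge a)^+$. With \eqref{eq:sob} we obtain
\begin{equation}\label{eq:Db}
 \norm{D_Ab}_{2,I_1}\lesssim r/R+r^2\lesssim r/R.
\end{equation}
Put $B=e^u(A+a)$ over $X_{I_1}$. We have $Rr\leq R^{-2}<K^{-2}$. So if $K$ is large,
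\eqref{eq:exp} applies and gives
\begin{equation}\label{eq:B}
 \norm{B-A-b}_{3,I_1}\lesssim R^2r^2\leq r/R,\qquad\norm{B-A}_{3,I_1}\leq1.
\end{equation}

\emph{Step 2: choice of the centers.}
Fix a smooth function $\chi(t)$ with values in $[0,1]$, supported in $I_1$, equal to $1$
on $I_{R-1}$, and with $|\chi'|\leq2/R$. To each point of $Y$ we attach the vector
$P(\chi b)\in\R^n$, which has length $\leq r$. Choose a maximal set of points of $Y$
whose vectors are at mutual distances $>r/R$. By comparison of volumes it has at most
$(2R+1)^n\leq(3R)^n$ elements. These are the centers.

Take any point of $Y$, with data $(b,B)$. There is a center, with data $(b',B')$, such
that $|P(\chi(b-b'))|\leq r/R$. By \eqref{eq:min}, \eqref{eq:Db} and $|\chi'|\leq2/R$ we
have $\norm{D_A(\chi(b-b'))}_{0,I}\lesssim r/R$. Proposition \ref{prop:low} gives
\[ \norm{b-b'}_{0,I_{R-1}}\lesssim(1+\kappa^{-1})\,r/R. \]
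By \eqref{eq:ell1} and \eqref{eq:Db}, the same bound holds for $\norm{b-b'}_{3,I_R}$.
Then \eqref{eq:B} and \eqref{eq:change} give
\[ \norm{B-B'}_{3,I_R,B'}\lesssim(1+\kappa^{-1})\,r/R. \]
So the left-hand side is at most $Kr/R$, for a suitable $K$ depending only on $d$
and $L$.
\end{proof}

\section{Proofs of the upper bounds}\label{sec:upper}

\subsection{The basic estimate}
For $\sigma,c\geq0$ consider the closed invariant set
\[
 \moduli_d(\sigma,c)=\{[A]\in\moduli_d\mid
 \En(A,I)\leq\sigma|I|+c\text{ for all bounded intervals }I\}.
\]

\begin{theorem}\label{thm:upper}
$\dim(\moduli_d(\sigma,c):\R)\leq8\sigma$.
\end{theorem}
\begin{proof}
Put $Y=\moduli_d(\sigma,c)$. Fix an integer $L\geq1$ and an integer $R>K=K(d,L)$. Put
$r=R^{-3}$ and $\theta=K/R<1$. For $m=1,2,\dots$ let $I=[-2mR,\,m^2+2mR]$. Cover $Y$ by
$(I,r)$-balls as in Lemma \ref{lem:first}. Then refine the covering $m$ times, each time
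applying Proposition \ref{prop:refine} to the intersection of $Y$ with every ball. All
centers lie in $Y$. By \eqref{eq:n} we obtain a covering of $Y$ by $N_m$
$(I_{mR},\theta^mr)$-balls, where
\[
 \log N_m\leq\const\cdot r^{-1/2}|I|^{5/4}
 +m\bigl((8\sigma+3/L)|I|+8c+\const\bigr)\log(3R).
\]
We have $I_{mR}=[-mR,\,m^2+mR]$ and $e^{-mR}\leq\theta^m$. By \eqref{eq:dist} and
\eqref{eq:sob}, each of these balls has $\dist_{[0,m^2]}$-diameter less than
$\varepsilon_m=\const\cdot\theta^m$. As $m\to\infty$ we have $|I|/m^2\to1$, and in
particular $|I|^{5/4}=o(m^3)$. Lemma \ref{lem:LW} gives
\[
 \dim(Y:\R)\leq\liminf_{m\to\infty}\frac{\log N_m}{m^2|\log\varepsilon_m|}
 \leq\Bigl(8\sigma+\frac3L\Bigr)\frac{\log(3R)}{\log(R/K)}.
\]
Since $K$ does not depend on $R$, we can let $R\to\infty$ and then $L\to\infty$.
\end{proof}

\subsection{Upper bound on the mean dimension}
We have $\moduli_d=\moduli_d(\sigma,0)$ for $\sigma=d^2\vol(S^3)/(8\pi^2)$. Hence
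\begin{equation}\label{eq:finite}
 \dim(\moduli_d:\R)\leq d^2\vol(S^3)/\pi^2<\infty.
\end{equation}

\begin{remark}\label{rem:sharp}
We also recover the bound $\dim(\moduli_d:\R)\leq8\rho(d)$ of \cite{T-YM}. It suffices
to show that for each $\sigma>\rho(d)$ we have $\moduli_d=\moduli_d(\sigma,c)$ for some
$c$. Suppose not. Then there are $[A_k]\in\moduli_d$ and $T_k>0$ such that
$f_k(s)=\En(A_k,[0,s])-\sigma s$ satisfies $f_k(T_k)>k$. Moving the origin to a minimum
point of $f_k$ in $[0,T_k]$, we may also assume $f_k\geq0$ on $[0,T_k]$. The curvature
bound forces $T_k\to\infty$. A limit point $[A]$ of the $[A_k]$ satisfies
$\En(A,[0,s])\geq\sigma s$ for all $s\geq0$. So $\rho(A)\geq\sigma>\rho(d)$, which is
impossible.
\end{remark}

\subsection{Upper bound on the local mean dimension}
Let $[A]\in\moduli_d$ and $\varepsilon>0$. By the definition of $\rho(A)$ we have
$[A]\in\moduli_d(\rho(A)+\varepsilon,c)$ for some $c$. The function
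$[B]\mapsto\En(B,[0,1])$ is uniformly continuous on $\moduli_d$. So for small $r$, every
$[B]\in B_r([A])_\R$ satisfies
\[ \En(B,[s,s+1])\leq\En(A,[s,s+1])+\varepsilon\qquad(s\in\R). \]
Any bounded interval $I$ is covered by at most $|I|+1$ consecutive unit intervals. Hence
$B_r([A])_\R\subset\moduli_d(\sigma,c+\sigma)$ with $\sigma=\rho(A)+2\varepsilon$.
Applying Theorem \ref{thm:upper} and letting $\varepsilon\to0$, we obtain
\begin{equation}\label{eq:localupper}
 \dim_{[A]}(\moduli_d:\R)\leq8\rho(A).
\end{equation}

\section{Analytic preliminaries for the lower bound}\label{sec:prelower}

We now fix a non-flat periodic ASD connection $A$ with $\norm{F_A}_{L^\infty}<d$. We
identify $(E,A)$ with the pull-back of $(\underline E,\underline A)$ from
$S^3\times(\R/T\Z)$. It descends to each $Z_n=S^3\times(\R/nT\Z)$, $n\geq1$, and we
regard forms over $Z_n$ as $nT$-periodic forms over $X$. The H\"older norms
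$\Ck^{k,1/2}$ are defined by lifting a fixed finite system of charts and trivializations
from $Z_1$. The interior Schauder estimates are then uniform in $n$. From here on,
constants may depend on $A$ and $T$, but never on $n$ or $r$.

\begin{lemma}\label{lem:max}
Let $\xi$ be a $\Ck^2$-section of a Euclidean vector bundle over $X$ with a metric
connection $\nabla$. If $|\xi|$ attains its maximum, then
\[ (S/3)\norm{\xi}_{L^\infty}\leq\norm{(\nabla^*\nabla+S/3)\xi}_{L^\infty}. \]
\end{lemma}
\begin{proof}
At a maximum point, $0\leq\frac12d^*d|\xi|^2\leq\langle\nabla^*\nabla\xi,\xi\rangle$.
\end{proof}

Let $H_n$ be the kernel of $D_A$ over $Z_n$, with the $L^\infty$-norm. By
\eqref{eq:index} and the interior estimates,
\begin{equation}\label{eq:H}
 \dim H_n\geq8nT\rho(A),\qquad
 \norm{a}_{\Ck^{1,1/2}}\leq c_2\norm{a}_{L^\infty}\quad(a\in H_n),
\end{equation}
where $c_2=\const$.

\begin{lemma}\label{lem:Q}
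There is a linear map $Q_n$ from $\ad E$-valued self-dual forms of class $\Ck^{0,1/2}$
over $Z_n$ to $\ad E$-valued $1$-forms over $Z_n$ such that
\[
 d_A^+Q_n\eta=\eta,\qquad d_A^*Q_n\eta=0,\qquad
 \norm{Q_n\eta}_{\Ck^{1,1/2}}\lesssim\norm{\eta}_{\Ck^{0,1/2}}.
\]
\end{lemma}
\begin{proof}
The operator $\nabla_A^*\nabla_A+S/3$ is positive and $Z_n$ is closed. So the equation
$(\nabla_A^*\nabla_A+S/3)\phi=\eta$ has a unique solution $\phi\in\Ck^{2,1/2}$. Lemma
\ref{lem:max} and the Schauder estimate give
$\norm{\phi}_{\Ck^{2,1/2}}\lesssim\norm{\eta}_{\Ck^{0,1/2}}$. Put $Q_n\eta=2d_A^*\phi$.
The first identity is \eqref{eq:W}, and the second is the adjoint of $d_A^+d_A=0$.
\end{proof}

\begin{lemma}\label{lem:irred}
There is $\ell>0$ such that every $u\in\Omega^0(\ad E)$ satisfies
\[ |u(x)|\leq\ell\sup_{|t-t(x)|\leq\ell}|d_Au|\qquad(x\in X). \]
\end{lemma}
\begin{proof}
Suppose not. By periodicity there are $u_k$ and $x_k\in X_{[0,T]}$ with $|u_k(x_k)|=1$
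and $|d_Au_k|\leq1/k$ for $|t|\leq k-T$. A subsequence converges locally uniformly to a
parallel section $u$ with $|u|=1$. Since $[F_A,u]=0$, we have $F_A=\omega\otimes u$ for
a real anti-self-dual form $\omega$. The Bianchi identity gives $d\omega=0$, hence
$d^*\omega=0$, and the Weitzenb\"ock formula gives $(\nabla^*\nabla+S/3)\omega=0$. The
function $|\omega|=|F_A|$ is periodic, so it attains its maximum. Lemma \ref{lem:max}
shows $\omega=0$. But $A$ is not flat.
\end{proof}

\section{Proof of the lower bound: periodic deformations}\label{sec:lower}

Let $r>0$ be small, independently of $n$, and let $a\in B_r(H_n)$. By \eqref{eq:H} and
Lemma \ref{lem:Q}, the map $x\mapsto a-Q_n(x\wedge x)^+$ sends the ball
$\norm{x}_{\Ck^{1,1/2}}\leq2c_2r$ of $1$-forms over $Z_n$ into itself, with Lipschitz
constant $\leq1/2$. Its fixed point $\tilde a$ depends continuously on $a$ and satisfies
\begin{equation}\label{eq:tilde}
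 d_A^+\tilde a+(\tilde a\wedge\tilde a)^+=0,\qquad d_A^*\tilde a=0,\qquad
 \norm{\tilde a-a}_{\Ck^{1,1/2}}\lesssim r^2.
\end{equation}
Thus $A+\tilde a$ is ASD, and it is smooth by elliptic regularity. We have
$\norm{\tilde a}_{\Ck^1}\lesssim r$ and $\norm{F_A}_{L^\infty}<d$, so its curvature is
bounded by $d$ when $r$ is small. We obtain a continuous map
\[
 \Phi_n:B_r(H_n)\to B_{c_3r}([A])_\R\subset\moduli_d,\qquad a\mapsto[A+\tilde a],
\]
where $c_3=\const$.

\begin{lemma}\label{lem:sep}
If $r$ is sufficiently small, then for all $n\geq1$ and all $a,b\in B_r(H_n)$,
\[
 \dist_\R(\Phi_n(a),\Phi_n(b))\leq r^2\quad\Longrightarrow\quad
 \norm{a-b}_{L^\infty}\leq r/2.
\]
\end{lemma}
\begin{proof}
Suppose there is a sequence of counterexamples $(r,n,a,b)$ with $r\to0$. We omit the
index of the sequence. Translation by $T$ commutes with the construction and preserves
$\dist_\R$. So we may assume that $|a-b|>r/2$ at some point of $X_{[0,T]}$. By
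\eqref{eq:H}, a subsequence of $(a-b)/r$ converges in $\Ck^1$ over compact sets to a
form $\gamma$ with
\[ \gamma\neq0,\qquad d_A^*\gamma=0. \]

By \eqref{eq:dist} there is a gauge transformation $g$ such that
$w=g(A+\tilde a)-(A+\tilde b)$ satisfies $|w|\leq2r^2$ for
$|t|\leq\tau:=-\log(2r^2)$. We have
\begin{equation}\label{eq:dAg}
 d_Ag=g\tilde a-(\tilde b+w)g,
\end{equation}
so $|d_Ag|\lesssim r$ for $|t|\leq\tau$. Write $g=f+u$, where $f$ is a real multiple of
the identity and $u\in\Omega^0(\ad E)$. Then $f^2+|u|^2/2=1$, and $d_Au$ is the
trace-free part of $d_Ag$. Lemma \ref{lem:irred} gives $|u|\lesssim r$ over the
connected region $|t|\leq\tau-\ell$. After replacing $g$ by $-g$ if necessary, we have
$|g-1|\lesssim r$ there. Now \eqref{eq:dAg} and \eqref{eq:tilde} give
\[
 |u/r|\lesssim1,\qquad|d_A(u/r)-(a-b)/r|\lesssim r\qquad(|t|\leq\tau-\ell).
\]
Since $\tau\to\infty$, a subsequence of $u/r$ converges locally uniformly to a bounded
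section $v$ over $X$ with $d_Av=\gamma$. Then $d_A^*d_Av=0$, so $v$ is smooth and
\[
 \frac{d^2}{dt^2}\int_{S^3\times\{t\}}|v|^2=2\int_{S^3\times\{t\}}|\gamma|^2\geq0.
\]
A bounded convex function on $\R$ is constant. Hence $\gamma=0$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:lower}
If $A$ is a periodic ASD connection with $\norm{F_A}_{L^\infty}<d$, then
$\dim_{[A]}(\moduli_d:\R)\geq8\rho(A)$.
\end{theorem}
\begin{proof}
If $A$ is flat, then $\rho(A)=0$ and there is nothing to prove. Otherwise take $r$ small
and $0<\varepsilon\leq r^2$. The points in the image of $\Phi_n$ have period $nT$, so
$\dist_{[0,nT]}=\dist_\R$ on this image. Let $\Psi$ be an $\varepsilon$-embedding of
$(B_{c_3r}([A])_\R,\dist_{[0,nT]})$ into a polyhedron. By Lemma \ref{lem:sep},
$\Psi\circ\Phi_n$ is an $(r/2)$-embedding of $B_r(H_n)$. Lemma \ref{lem:ball} and
\eqref{eq:H} therefore give
\[ \widim_\varepsilon(B_{c_3r}([A])_\R,\dist_{[0,nT]})\geq\dim H_n\geq8nT\rho(A). \]
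Divide by $nT$, and let $n\to\infty$, $\varepsilon\to0$ and $r\to0$ in this order.
\end{proof}

\begin{proof}[Proofs of Theorems \ref{thm:global} and \ref{thm:local}]
Theorem \ref{thm:local} follows from \eqref{eq:localupper} and Theorem \ref{thm:lower};
its last assertion is obtained by taking suprema. The finiteness in Theorem
\ref{thm:global} is \eqref{eq:finite}. Taubes' theorem \cite{Taubes} states that over a
closed oriented Riemannian $4$-manifold with $b^+=0$, every $SU(2)$-bundle with $c_2>0$
carries an ASD connection. Applied to $S^3\times(\R/\Z)$, it gives for each $k\geq1$ a
periodic ASD connection $A_k$ with $\rho(A_k)=k$. For all $d>\norm{F_{A_k}}_{L^\infty}$
we have
\[ \dim(\moduli_d:\R)\geq\dim_{[A_k]}(\moduli_d:\R)=8k. \]
Hence $\dim(\moduli_d:\R)\to+\infty$ as $d\to+\infty$.
\end{proof}

\end{document}
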